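\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\newtheorem{theor}{\hspace{1cm}{\sc Theorem}}[section]
\newtheorem{predpol}[theor]{\hspace{1cm}{\sc Assumption}}
\newtheorem{sledst}[theor]{\hspace{1cm}{\sc Corollary}}
\newtheorem{lemma}[theor]{\hspace{1cm}{\sc Lemma}}
\theoremstyle{definition}
\newtheorem{defin}[theor]{\hspace{1cm}{\sc Definition}}
\newtheorem{rem}[theor]{\hspace{1cm}{\sc Remark}}

\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\C{\mathbb C}

\begin{document}
\title{The Newton Polytope of the Morse Discriminant via Differences of Critical Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of Voorhaar's formula for the Newton polytope of the Morse discriminant of univariate Laurent polynomials with a prescribed support. We write this discriminant as a product over pairs of critical points and add up the growth rates of the factors along a monomial curve.
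\end{abstract}
\tableofcontents

\section{Introduction}

By a theorem of Gelfand, Kapranov and Zelevinsky \cite{GKZ}, the vertices of the Newton polytope of a discriminant can be listed by means of regular triangulations. Voorhaar \cite{V1} found a counterpart of this theorem for the discriminant that detects collisions of critical values of a univariate polynomial. The purpose of this paper is to prove her result by a direct computation.

Throughout, $A\subset\Z\setminus\{0\}$ is a finite set that affinely generates $\Z$ and satisfies $n=\max A-\min A\geqslant 3$. In particular, $\gcd A=1$. We denote by $\C^A$ the space of Laurent polynomials $f(x)=\sum_{a\in A}q_ax^a$, regarded as functions on $\C^*=\C\setminus\{0\}$.

\begin{defin}
A polynomial $f\in\C^A$ lies in the {\it caustic} if $f'$ has a multiple root in $\C^*$. It lies in the {\it Maxwell stratum} if it takes the same value at two distinct critical points in $\C^*$. All other polynomials are called {\it Morse}.
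\end{defin}

\begin{defin}
Let $h_c$ and $h_m$ be the reduced equations of the codimension one parts of the closures of the caustic and of the Maxwell stratum (an empty part has equation $1$). The closure of the set of non-Morse polynomials, equipped with the equation $h_m^2h_c$, is the {\it Morse discriminant}. We write $\mathcal M_A$ for the Newton polytope of $h_m^2h_c$ and $\mu_A$ for its support function.
\end{defin}

The main theorem of \cite{V1}, restated below as Theorem \ref{main}, computes $\mu_A$ when a generic non-Morse polynomial degenerates only once, in the following sense.

\begin{predpol}\label{generic}
A generic point $f$ of each component of the Morse discriminant is of one of two kinds:
\begin{itemize}
\item[(c)] $f'$ has one double root, its other roots are simple, and $f$ takes distinct values at distinct critical points;
\item[(m)] all roots of $f'$ are simple, and exactly one pair of them gives equal values of $f$.
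\end{itemize}
\end{predpol}

For dense polynomials, the degree of the Morse discriminant goes back to \cite{LZ}, and concave covectors were treated by Esterov \cite[Example 1.1]{E}. The proof in \cite{V1} develops Esterov's method. It counts the nodes and cusps of a plane curve by solving three linear equations, which involve Euler characteristics, the area of a fiber polygon and the Milnor fibers of the singularities at infinity described in \cite{V2}. Such counts were taken further in \cite{ESV} and \cite{EVY}. The formula itself received a combinatorial interpretation in \cite{EV}. We know of no other proof of it.

Our argument avoids the plane curve altogether. If $x_1,\ldots,x_n$ are the critical points of $f$, then, up to a monomial in the two extreme coefficients of $f$,
\begin{equation}\label{product}
h_m^2h_c=\prod_{i\neq j}\frac{f(x_i)-f(x_j)}{(x_i-x_j)^2}.
\end{equation}
To find $\mu_A(\gamma)$, we substitute $q_a=t^{\gamma(a)}$ and let $t\to+\infty$. The growth rate of a factor is visible from its leading terms, unless these cancel. This happens only when $x_i/x_j$ tends to a root of unity $\zeta$. In that case we may replace $f(x_i)$ by $f(\zeta x_j)$, since $x_i$ is a critical point and the error is quadratic. The difference $f(\zeta x_j)-f(x_j)$ has a single dominant monomial. Apart from basic algebraic geometry of hypersurfaces, the proof needs only continuity of roots and Taylor's formula.

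Some of the ingredients are known. Identity (\ref{product}) is a sparse version of the classical fact that the discriminant of the critical values factors as $h_c^3h_m^2$; see \cite{K} for dense polynomials. Valuations of roots were used in \cite{DHT} to tropicalize the variety of polynomials with two double roots, and arithmetic conditions on non-leading monomials already appear there. Valuations of differences of critical values are used in \cite{BGPS} to study real morsifications. The orders of contact found in our Lemma \ref{key} correspond to those of the forking paths singularities in \cite{E,V2,V1}. None of these results is assumed below.

Section \ref{prelim} fixes notation. Section \ref{answer} states the formula and checks it on an example. Section \ref{proof} proves it in four steps.

\section{Preliminaries}\label{prelim}

We write $\alpha\asymp\beta$ if $|\alpha/\beta|$ stays between two positive constants in the limit under consideration.

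\subsection{Support functions as growth rates}

For a nonzero Laurent polynomial $P$ in the variables $q_a$ and a covector $\gamma\colon A\to\R$, let $\mu_P(\gamma)$ be the maximum of $\gamma$ on the Newton polytope of $P$. The function $\mu_P$ is continuous, and $\mu_{PQ}=\mu_P+\mu_Q$. Put
$$f_t(x)=\sum_{a\in A}t^{\gamma(a)}x^a,\qquad t>0.$$
If the numbers $\gamma(a)$ are linearly independent over $\Q$, then distinct monomials of $P$ become distinct powers of $t$ when evaluated at $f_t$. Hence
\begin{equation}\label{growth}
P(f_t)\asymp t^{\mu_P(\gamma)}\quad\text{as }t\to+\infty.
\end{equation}

\subsection{Two products over pairs of critical points}

Let $U\subset\C^A$ be the open set where $q_{\min A}\,q_{\max A}\neq0$. Its coordinate ring
$$R=\C[q_a\mid a\in A][q_{\min A}^{-1},q_{\max A}^{-1}]$$
is a unique factorization domain. Its units are the nonzero scalar multiples of Laurent monomials in $q_{\min A}$ and $q_{\max A}$.

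The critical points $x_1,\ldots,x_n$ of $f\in U$, listed with multiplicities, are the roots of the polynomial $\sum_a aq_ax^{a-\min A}$. Since $0\notin A$, the leading and constant coefficients of this polynomial are units of $R$. By the theorem on symmetric functions, the products over ordered pairs
$$D(f)=\prod_{i\neq j}(x_i-x_j),\qquad V(f)=\prod_{i\neq j}\big(f(x_i)-f(x_j)\big)$$
therefore belong to $R$. A polynomial $f\in U$ is Morse if and only if $V(f)\neq0$.

\section{Statement of the Main Result}\label{answer}

The notation in this section follows \cite{V1}.

\subsection{The combinatorial data of a covector}

A covector $\gamma\colon A\to\R$ defines the tropical polynomial
$$\varphi_\gamma(X)=\max_{a\in A}\big(\gamma(a)+aX\big).$$
Let $W=\{w_0<\ldots<w_k\}$ be the set of slopes of this convex piecewise linear function, so that $w_0=\min A$ and $w_k=\max A$. Let $r_0<\ldots<r_{k-1}$ be its break points, the {\it tropical roots}; the slope changes from $w_j$ to $w_{j+1}$ at $r_j$. Set
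$$v_j=\varphi_\gamma(r_j),\qquad d_j=w_{j+1}-w_j,\qquad S_j=w_{j+1}\gamma(w_j)-w_j\gamma(w_{j+1}).$$
The equalities $v_j=\gamma(w_j)+w_jr_j=\gamma(w_{j+1})+w_{j+1}r_j$ give
\begin{equation}\label{rv}
d_jr_j=\gamma(w_j)-\gamma(w_{j+1}),\qquad d_jv_j=S_j.
\end{equation}
At the root $r_j$, the term with exponent $a$ falls short of the maximum by
$$\delta_j(a)=v_j-\gamma(a)-ar_j\geqslant0.$$

\begin{defin}
The covector $\gamma$ is {\it Morse} if $v_0,\ldots,v_{k-1}$ are distinct and, for each $j$, the only coincidence among the numbers $\delta_j(a)$, $a\in A$, is $\delta_j(w_j)=\delta_j(w_{j+1})=0$. Its {\it combinatorial type} consists of:
\begin{itemize}
\item[--] the set $W$;
\item[--] the ordering $Z=(z_1,\ldots,z_k)$ of $\{0,\ldots,k-1\}$ for which $v_{z_1}<\ldots<v_{z_k}$;
\item[--] for each $j$, the ordering $M^j=(m^j_1,m^j_2,\ldots)$ of $A\setminus\{w_j,w_{j+1}\}$ for which $\delta_j(m^j_1)<\delta_j(m^j_2)<\ldots$
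\end{itemize}
\end{defin}

Every covector satisfying the genericity conditions of \cite[Section 3.1]{V1} is Morse. Each combinatorial type is defined by strict linear inequalities on $\gamma$, and the non-Morse covectors lie in finitely many hyperplanes.

\subsection{The formula for the support function}

For $l\geqslant0$ put $b^j_l=\gcd(w_j,w_{j+1},m^j_1,\ldots,m^j_l)$, and let
$$C^j_\gamma=\sum_{l\geqslant1}\Big(d_j\gamma(m^j_l)+(m^j_l-w_{j+1})\gamma(w_j)+(w_j-m^j_l)\gamma(w_{j+1})\Big)(b^j_{l-1}-b^j_l).$$
By (\ref{rv}), this is the same as
\begin{equation}\label{C}
C^j_\gamma=-d_j\sum_{l\geqslant1}\delta_j(m^j_l)\,(b^j_{l-1}-b^j_l).
\end{equation}

\begin{theor}[{Voorhaar \cite[Theorem 3.14]{V1}}]\label{main}
Let $A$ satisfy Assumption \ref{generic}. There are integers $c_1,c_2$, depending only on $A$, such that for every Morse covector $\gamma$
\begin{multline}\label{formula}
\mu_A(\gamma)=\sum_{j=1}^{k}S_{z_j}\Big(d_{z_j}-3+2\sum_{l=1}^{j-1}d_{z_l}\Big)+\sum_{j=0}^{k-1}C^j_\gamma\\
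+\big((|w_0|-w_0)(w_k-w_0)+c_1\big)\gamma(w_0)\\
+\big((w_k+|w_k|)(w_k-w_0)+c_2\big)\gamma(w_k).
\end{multline}
\end{theor}

\begin{sledst}
Sending a combinatorial type to the vector of coefficients of the linear form (\ref{formula}) gives a surjection onto the set of vertices of $\mathcal M_A$.
\end{sledst}

\begin{proof}
A linear form that agrees with $\mu_A$ on a nonempty open set is a vertex of $\mathcal M_A$. The interior of the normal cone of any vertex contains a Morse covector.
\end{proof}

\subsection{Example: quartic polynomials}

Let $A=\{1,2,3,4\}$; here the constants are $c_1=4$ and $c_2=-18$. The covector $(1,4,3,3)$, also considered in \cite{V1}, has $W=\{1,2,4\}$, $Z=(0,1)$, $M^0=(3,4)$ and $M^1=(3,1)$. For covectors of this type, $C^0_\gamma=0$ and $C^1_\gamma=2\gamma(3)-\gamma(2)-\gamma(4)$, so (\ref{formula}) reads
$$\mu_A(\gamma)=-2S_0+S_1+C^1_\gamma+4\gamma(1)+6\gamma(4)=5\gamma(2)+2\gamma(3)+3\gamma(4).$$
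This can be compared with the explicit equations (see \cite{K})
\begin{align*}
h_m&=q_3^3-4q_2q_3q_4+8q_1q_4^2,\\
h_c&=27q_1q_3^3-9q_2^2q_3^2-108q_1q_2q_3q_4+32q_2^3q_4+108q_1^2q_4^2.
\end{align*}
For the weights $(1,4,3,3)$ their leading monomials are $q_2q_3q_4$ and $q_2^3q_4$. The leading monomial of $h_m^2h_c$ is thus $q_2^5q_3^2q_4^3$, as predicted.

\section{Proof of the Main Result}\label{proof}

\subsection{Step 1: the Morse discriminant as a product}

\begin{lemma}\label{orders}
Let $f\in U$, and for each critical point $\xi$ of $f$ let $e_\xi$ be its multiplicity as a root of $f'$. Then, for generic $g\in\C^A$,
\begin{align*}
\ord_{s=0}D(f+sg)&=\sum_\xi(e_\xi-1),\\
\ord_{s=0}V(f+sg)&=\sum_\xi(e_\xi^2-1)+\sum_{\substack{\xi\neq\xi'\\ f(\xi)=f(\xi')}}e_\xi e_{\xi'},
\end{align*}
where the last sum is over ordered pairs. In particular, $D$ and $V$ are not identically zero.
\end{lemma}

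\begin{proof}
Since $\gcd A=1$, the monomials $x^a$, $a\in A$, separate the points of $\C^*$. So a generic $g$ has distinct values and nonzero derivatives at the critical points of $f$.

Fix a critical point $\xi$, and write $e=e_\xi$, $\beta=g'(\xi)$ and $f'(\xi+u)=\alpha u^e+O(u^{e+1})$, where $\alpha\beta\neq0$. The critical points $\xi+u$ of $f+sg$ near $\xi$ are the solutions of
$$s=-\frac{f'(\xi+u)}{g'(\xi+u)}=-\frac{\alpha}{\beta}\,u^e\big(1+O(u)\big).$$
Extracting the $e$-th root and inverting, we find $e$ solutions $u=\omega(1+o(1))$ as $s\to0$, one for each value $\omega$ of $(-\beta s/\alpha)^{1/e}$. The corresponding critical values are
\begin{multline*}
f(\xi)+sg(\xi)+\frac{\alpha u^{e+1}}{e+1}+s\beta u+O(u^{e+2})\\
=f(\xi)+sg(\xi)+\frac{e}{e+1}\,\beta s\omega\big(1+o(1)\big).
\end{multline*}
Hence each of the $e(e-1)$ ordered pairs of critical points near $\xi$ gives a factor $\asymp|s|^{1/e}$ in $D$ and a factor $\asymp|s|^{1+1/e}$ in $V$. A pair of points lying near $\xi$ and $\xi'\neq\xi$ gives a factor $\asymp1$ in $D$. In $V$ it gives a factor $\asymp s$ if $f(\xi)=f(\xi')$, and a factor $\asymp1$ otherwise. Multiplying these factors proves the lemma.
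\end{proof}

\begin{sledst}\label{factor}
Under Assumption \ref{generic}, we have $D=h_c$ and $V=h_c^3h_m^2$ up to units of $R$. Consequently $h_m^2h_c=V/D^2$ up to a unit of $R$.
\end{sledst}

\begin{proof}
In $U$, the functions $D,V,h_c,h_m$ vanish only at non-Morse polynomials. So a prime of $R$ dividing one of them defines a component $X$ of the Morse discriminant. The exponent of this prime in each of the four functions is the order of vanishing at $s=0$ along a generic line $f+sg$ through a generic point $f\in X$.

If $f$ is of kind (c), the exponents in $(h_c,h_m)$ are $(1,0)$, and by Lemma \ref{orders} those in $(D,V)$ are $(1,3)$. If $f$ is of kind (m), they are $(0,1)$ and $(0,2)$ respectively. In both cases they agree with the claimed factorizations.
\end{proof}

It remains to compute $\mu_D(\gamma)$ and $\mu_V(\gamma)$. The combinatorial type is constant near a Morse covector $\gamma$, so both sides of (\ref{formula}) are continuous there. We may therefore assume that the numbers $\gamma(a)$ are linearly independent over $\Q$, and use (\ref{growth}). From now on, all limits are taken as $t\to+\infty$.

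\subsection{Step 2: the critical points of \texorpdfstring{$f_t$}{ft}}

For each tropical root $r_j$, consider the rescaled polynomial
$$F_j(y)=t^{-v_j}f_t(t^{r_j}y)=\sum_{a\in A}t^{-\delta_j(a)}y^a.$$
It converges to the binomial $B_j(y)=y^{w_j}+y^{w_{j+1}}$, with all derivatives, uniformly on compact subsets of $\C^*$. The critical points of $B_j$ are the $d_j$ solutions of $\eta^{d_j}=-w_j/w_{j+1}$. They are non-degenerate, and $B_j(\eta)=\eta^{w_j}d_j/w_{j+1}\neq0$.

By continuity of roots (Hurwitz's theorem), each $\eta$ is the limit of a critical point of $F_j$. This gives $d_j$ critical points $x$ of $f_t$, with
\begin{equation}\label{cluster}
x=t^{r_j}\big(\eta+o(1)\big),\qquad f_t(x)=t^{v_j}\big(B_j(\eta)+o(1)\big).
\end{equation}
We call them the {\it $j$-th cluster}. The clusters are disjoint for large $t$, and $\sum_jd_j=n$, so they contain all the critical points of $f_t$.

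Let $x\neq x^*$ belong to the $i$-th and the $j$-th cluster. Since the roots $r_j$ are distinct, and so are the values $v_j$, formula (\ref{cluster}) shows that
\begin{align}
x-x^*&\asymp t^{\max(r_i,r_j)}&&\text{for all }i,j,\label{points}\\
f_t(x)-f_t(x^*)&\asymp t^{\max(v_i,v_j)}&&\text{for }i\neq j.\label{values}
\end{align}

\subsection{Step 3: two critical values in the same cluster}

Fix $j$ and write $F=F_j$, $B=B_j$. An ordered pair of distinct points of the $j$-th cluster corresponds to two critical points $y\to\eta$ and $y^*\to\zeta\eta$ of $F$, where $\zeta^{d_j}=1$ and $\zeta\neq1$. As $\gcd A=1$, we can define
$$\delta(\zeta)=\min\{\delta_j(a)\mid a\in A,\ \zeta^a\neq1\}.$$

\begin{lemma}\label{key}
We have $F(y^*)-F(y)\asymp t^{-\delta(\zeta)}$.
\end{lemma}

\begin{proof}
Write $\delta=\delta(\zeta)$, and note that $\zeta^{w_j}=\zeta^{w_{j+1}}$. If this number is not $1$, then $\delta=0$, and $F(y^*)-F(y)$ tends to $(\zeta^{w_j}-1)B(\eta)\neq0$.

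Otherwise $\delta>0$. The minimum defining $\delta$ is then attained at a single $a$, because $\gamma$ is Morse. Hence
\begin{equation}\label{rotate}
F(\zeta y)-F(y)=\sum_{a\in A}(\zeta^a-1)\,t^{-\delta_j(a)}y^a\asymp t^{-\delta}.
\end{equation}
Similarly, since $F'(y)=0$,
$$\zeta F'(\zeta y)=\zeta F'(\zeta y)-F'(y)=\sum_{a\in A}a(\zeta^a-1)\,t^{-\delta_j(a)}y^{a-1}=O(t^{-\delta}).$$
Both $\zeta y$ and $y^*$ tend to $\zeta\eta$, and $F'(y^*)=0$. So Taylor's formula at $y^*$ gives
\begin{align*}
F'(\zeta y)&=\big(B''(\zeta\eta)+o(1)\big)(\zeta y-y^*),\\
F(\zeta y)-F(y^*)&=O\big(|\zeta y-y^*|^2\big).
\end{align*}
As $B''(\zeta\eta)\neq0$, the first equality yields $\zeta y-y^*=O(t^{-\delta})$. The second then yields $F(\zeta y)-F(y^*)=O(t^{-2\delta})$, which is negligible compared with (\ref{rotate}).
\end{proof}

\subsection{Step 4: adding up the exponents}

We start with the factors of $V(f_t)$ that come from pairs inside the $j$-th cluster. Each of the $d_j-1$ possible values of $\zeta$ occurs for $d_j$ ordered pairs. By Lemma \ref{key}, each of these pairs contributes $v_j-\delta(\zeta)$ to the exponent of $t$.

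The equations $\zeta^{w_j}=\zeta^{w_{j+1}}=\zeta^{m^j_1}=\ldots=\zeta^{m^j_l}=1$ have exactly $b^j_l$ solutions, all of them $d_j$-th roots of unity. So for each $l\geqslant1$ we have $\delta(\zeta)=\delta_j(m^j_l)$ for exactly $b^j_{l-1}-b^j_l$ values of $\zeta$, and $\delta(\zeta)=0$ for all the remaining values. By (\ref{rv}) and (\ref{C}), the total contribution of the cluster is
$$d_j(d_j-1)v_j-d_j\sum_{l\geqslant1}\delta_j(m^j_l)(b^j_{l-1}-b^j_l)=S_j(d_j-1)+C^j_\gamma.$$
For $l<j$, there are $2d_{z_l}d_{z_j}$ ordered pairs with one point in each of the clusters $z_l$ and $z_j$. By (\ref{values}), each contributes $v_{z_j}=S_{z_j}/d_{z_j}$. Therefore
\begin{equation}\label{muV}
\mu_V(\gamma)=\sum_{j=1}^{k}S_{z_j}\Big(d_{z_j}-1+2\sum_{l=1}^{j-1}d_{z_l}\Big)+\sum_{j=0}^{k-1}C^j_\gamma.
\end{equation}

We count the factors of $D(f_t)$ in the same way, using (\ref{points}):
\begin{align*}
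\mu_D(\gamma)&=\sum_{j=0}^{k-1}d_jr_j\Big(d_j-1+2\sum_{i<j}d_i\Big)\\
&=\sum_{j=0}^{k-1}\big(\gamma(w_j)-\gamma(w_{j+1})\big)(w_j+w_{j+1}-2w_0-1).
\end{align*}
Since $\big(\gamma(w_j)-\gamma(w_{j+1})\big)(w_j+w_{j+1})=S_j+w_j\gamma(w_j)-w_{j+1}\gamma(w_{j+1})$, everything except the terms $S_j$ telescopes:
\begin{equation}\label{muD}
\mu_D(\gamma)=\sum_{j=0}^{k-1}S_j-(w_0+1)\gamma(w_0)+(2w_0+1-w_k)\gamma(w_k).
\end{equation}

By Corollary \ref{factor}, there are integers $p,p'$ depending only on $A$ such that
$$\mu_A(\gamma)=\mu_V(\gamma)-2\mu_D(\gamma)+p\,\gamma(w_0)+p'\gamma(w_k).$$
Substituting (\ref{muV}) and (\ref{muD}) gives the first line of (\ref{formula}), plus
$$(p+2w_0+2)\,\gamma(w_0)+(p'+2w_k-4w_0-2)\,\gamma(w_k).$$
Both coefficients are integers depending only on $A$, because $w_0=\min A$ and $w_k=\max A$. So they can be written as in the last two lines of (\ref{formula}), with suitable integers $c_1$ and $c_2$. This proves Theorem \ref{main}.\qed

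\begin{rem}
Corollary \ref{factor} also gives the Newton polytopes of $h_c$ and $h_m$ separately. Up to shifts, their support functions are $\mu_D$ and $(\mu_V-3\mu_D)/2$.
\end{rem}

\begin{rem}
Assumption \ref{generic} was used only in Corollary \ref{factor}. Without it, (\ref{formula}) still computes the Newton polytope of $V/D^2$. By Lemma \ref{orders}, a component with generic point $f\in U$ enters $V/D^2$ with exponent $\sigma+\tau$, where
$$\sigma=\sum_\xi(e_\xi-1)^2,\qquad\tau=\sum_{\substack{\xi\neq\xi'\\ f(\xi)=f(\xi')}}e_\xi e_{\xi'}.$$
It enters $h_m^2h_c$ with exponent $\min(\sigma,1)+\min(\tau,2)$. Thus $h_m^2h_c$ divides $V/D^2$ in $R$, and (\ref{formula}) holds for $h_m^2h_c$ exactly when the quotient is a unit. This means that $\sigma\leqslant1$ and $\tau\leqslant2$ for every component meeting $U$.

This condition can fail. For $A=\{-3,-2,2,3\}$, the polynomials $f\in U$ satisfying $f(x)=f(\lambda/x)$ for some $\lambda\in\C^*$ form a hypersurface. Such an $f$ is a cubic polynomial in $x+\lambda/x$. Generically, each of the two critical points of the cubic gives a pair of critical points of $f$ with equal values, so $\tau=4$. Hence Assumption \ref{generic} does not follow from the other conditions on $A$, contrary to \cite[Conjecture 1.7]{V1}. Special behavior of symmetric supports was also noticed in \cite[Section 3]{EVY}.
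\end{rem}

\end{document}
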